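\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\PW}{\mathit{PW}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\title[Very weak solutions via complex distortion]{Schr\"odinger type equations with singular coefficients: very weak solutions via complex distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Arias Junior, Ascanelli, Cappiello and Garetto on the existence of very weak solutions for Schr\"odinger type equations with distributional lower order terms. One integration by parts shows that the free equation gains a derivative on a slightly bent tube in $\C^n$. The regularised problem is then solved by Picard iteration, in all dimensions at once and without pseudodifferential operators. The same argument removes the decay assumptions of the original theorem.
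\end{abstract}

\maketitle

\section{Introduction}

Complex first order terms are a classical obstacle in the study of Schr\"odinger type equations, because they cost one derivative in the energy estimate. Let us consider the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
Su(t,x)=f(t,x), & t\in[0,T],\ x\in\R^n,\\
u(0,x)=g(x), & x\in\R^n,
\end{cases}
\end{equation}
for the operator
\[
S=D_t-a(t)\triangle_x+\sum_{j=1}^n c_j(t,x)D_{x_j}+c_0(t,x),\qquad D=-i\partial,
\]
with $a$ positive. We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $H^\infty=\bigcap_mH^m(\R^n)$, and we denote by $\mathcal B^\infty$ the space of smooth functions on $\R^n$ whose derivatives of every order $\geq0$ are bounded. For coefficients which are continuous in $t$ with values in $\mathcal B^\infty$, the following facts are known:
\begin{itemize}
\item if $a=1$ and the $c_j$ are independent of $t$, well-posedness in $L^2$ forces the integrals of $\sum_{j=1}^n\Im c_j\,dx_j$ along line segments to be bounded, see \cite{M};
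\item in the same setting, well-posedness in $H^\infty$ allows these integrals to grow at most like the logarithm of the length of the segment, see \cite{I};
\item if $|\Im c_j|\leq C\langle x\rangle^{-\sigma}$ for $j=1,\dots,n$, then \eqref{CP} is well posed in each $H^m$ for $\sigma>1$ and in $H^\infty$ for $\sigma=1$, see \cite{KB} and the related work \cite{D}.
\end{itemize}

In \cite{AACG}, Arias Junior, Ascanelli, Cappiello and Garetto studied the operators
\begin{equation}\label{S}
S=D_t-a(t)\triangle_x+\sum_{j=1}^n a_j(t)b_j(x)D_{x_j}+a_0(t)b_0(x),
\end{equation}
where the $a_j$ and $b_j$ are distributions. They proved that \eqref{CP} has a \emph{very weak solution}, a notion due to Garetto and Ruzhansky \cite{GR}. This means that coefficients and data can be mollified, with a parameter $\varepsilon$, in such a way that the resulting problems have solutions growing at most polynomially in $1/\varepsilon$. For $n\geq2$ their proof follows \cite{KB}. It conjugates the regularised operator by a pseudodifferential operator $e^{\lambda}(x,D)$, inverts the latter by a Neumann series and applies the sharp G{\aa}rding inequality, tracking $\varepsilon$ through every remainder of the calculus. The sequel \cite{AACG2}, on very weak solutions of Schwartz type, relies on the same method.

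Our purpose is to prove the existence theorem of \cite{AACG} with no tools beyond Plancherel's formula and integration by parts. We choose a mollifier with compactly supported Fourier transform, so that the regularised coefficients and data are entire in the space variables. We then measure functions along the curves $z_j=x_j+i\omega\arctan x_j$ and their vertical translates, where $\omega$ is the mollification scale. On such a curve the leading coefficient of $i\partial_{z_j}^2$ is $i(1+i\omega\langle x_j\rangle^{-2})^{-2}$, whose real part is comparable to $\omega\langle x_j\rangle^{-2}$. The free equation thus becomes degenerate parabolic, and its dissipation controls the first order terms whatever their size. As a result the Picard iteration converges. Since the iterates are holomorphic, a single $L^2$ estimate bounds all their Sobolev norms.

Several of these ideas are borrowed. Deforming the space variables into the complex domain is the complex scaling method of Aguilar and Combes \cite{AC}, and distortions by non-linear vector fields appear in Hunziker's work on resonances \cite{Hu}. Hilbert spaces of holomorphic functions were used for the Schr\"odinger equation by Hayashi and Saitoh \cite{HS}. Our arctangent plays the part of the bounded weights, monotone along the free flow, of \cite{D,KB}. Kenig, Ponce and Vega \cite{KPV} used a smoothing estimate to close an iteration for small solutions of equations with derivative terms. Logarithmic mollification scales are standard in Colombeau theory, see \cite{O,Ho}. To our knowledge, complex distortion has not been applied to the present problem before.

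Section \ref{main} recalls the definitions and states the theorem. Section \ref{reg} fixes the regularisation, and Section \ref{tube} contains the key inequality. We solve the regularised problem in Section \ref{solve} and choose the scale in Section \ref{conclusion}, which completes the proof. Section \ref{compl} adds two complements: uniqueness for the regularised problem, and a version of the theorem without decay assumptions.

\section{Main result}\label{main}

We first recall the setting of \cite[Section 2]{AACG}. A \emph{positive scale} is a bounded function $\omega:(0,1]\to(0,\infty)$ such that $\omega(\varepsilon)\to0$ as $\varepsilon\to0^+$ and $\omega(\varepsilon)\geq c\varepsilon^r$ for some $c,r>0$. A \emph{regularisation} of $v\in\mathscr S'(\R^d)$ is a net $(v*\varphi_{\omega(\varepsilon)})_\varepsilon$, where $\omega$ is a positive scale, $\varphi\in\mathscr S(\R^d)$ has integral $1$, and $\varphi_\omega=\omega^{-d}\varphi(\cdot/\omega)$. The source $f$ is regularised in $x$ only. The coefficient $a$ is first extended by $a(0)$ on $[-1,0]$, by $a(T)$ on $[T,T+1]$ and by zero outside $[-1,T+1]$.

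\begin{Def}
A net $(v_\varepsilon)_{\varepsilon\in(0,1]}$ in $C([0,T];H^\infty)$ is \emph{$H^\infty$-moderate} if for each $m\in\N_0$ there are $C,N$ such that $\|v_\varepsilon(t)\|_{H^m}\leq C\varepsilon^{-N}$ for all $t$ and $\varepsilon$. A net in $C([0,T];\mathcal B^\infty)$ is \emph{$\mathcal B^\infty$-moderate} if a bound of this form holds for each $\|\partial_x^\beta v_\varepsilon(t)\|_{L^\infty}$, $\beta\in\N_0^n$.
\end{Def}

\begin{Def}\label{vw}
An $H^\infty$-moderate net $(u_\varepsilon)_\varepsilon$ is a \emph{very weak solution of $H^\infty$ type} of \eqref{CP}, \eqref{S} if there exist $\mathcal B^\infty$-moderate regularisations of $a,a_j,b_j$, $j=0,\dots,n$, and $H^\infty$-moderate regularisations of $f,g$, such that each $u_\varepsilon$ solves \eqref{CP}, \eqref{S} with coefficients and data replaced by their regularisations of index $\varepsilon$.
\end{Def}

For $k\in\N_0$, the space $H^{-\infty,k}(\R^n)$ consists of those $v\in\mathscr S'(\R^n)$ which satisfy, for some $C$ and $p$,
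\[
|\partial_\xi^\beta\widehat v(\xi)|\leq C\langle\xi\rangle^p,\qquad \xi\in\R^n,\ |\beta|\leq k.
\]
A sequence $v_\ell$ converges to $v$ in this space if all the $v_\ell$ and $v$ satisfy these bounds with the same $C,p$, and $\langle\xi\rangle^{-p}\partial^\beta_\xi(\widehat v_\ell-\widehat v)\to0$ uniformly for $|\beta|\leq k$.

The following is the main theorem of \cite{AACG}.

\begin{Th}\label{mainth}
Let $S$ be given by \eqref{S} and suppose that
\begin{itemize}
\item[(i)] $a$ is a measurable function with $0<C_a\leq a(t)\leq\tilde C_a$ on $[0,T]$;
\item[(ii)] $a_0,\dots,a_n\in\mathcal E'(I)$ for an open interval $I\supset[0,T]$;
\item[(iii)] $b_1,\dots,b_n\in H^{-\infty,2}(\R^n)$ and $b_0\in H^{-\infty,0}(\R^n)$.
\end{itemize}
Then \eqref{CP} has a very weak solution of $H^\infty$ type for all $f\in C([0,T];H^{-\infty,n+1}(\R^n))$ and $g\in H^{-\infty,n+1}(\R^n)$.
\end{Th}

\begin{Rem}
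Definition \ref{vw} leaves the regularisations to be chosen, and the two proofs choose differently. In \cite{AACG} the lower order coefficients are mollified at a scale given by a four times iterated logarithm, while the data keep the scale $\varepsilon$ and the mollifiers in $x$ are arbitrary. We use one band-limited mollifier in $x$ and one logarithmic scale for everything. For this reason we neither need nor reprove the Sobolev well-posedness of the regularised operators, which is an intermediate step in \cite{AACG}. The separate results on negligible perturbations and consistency in \cite[Section 8]{AACG} are not treated here.
\end{Rem}

\section{Construction of the regularised problem}\label{reg}

Until Section \ref{conclusion}, $\omega\in(0,1]$ is a free parameter. Constants denoted by $C$, $C_m$, $c_m$ never depend on $\omega$ or $t$. We fix a non-negative $\phi\in C_c^\infty(-1,1)$ with integral $1$, and $\varphi\in\mathscr S(\R^n)$ such that $\chi=\widehat\varphi$ is supported in the unit ball and equals $1$ near the origin.

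We also fix an integer $p\geq0$, not smaller than the orders of $a_0,\dots,a_n$, such that
\begin{equation}\label{p}
|\widehat f(t,\xi)|+|\widehat g(\xi)|+\sum_{j=0}^n|\widehat b_j(\xi)|+\sum_{j=1}^n|\partial_{\xi_j}\widehat b_j(\xi)|\leq C\langle\xi\rangle^p .
\end{equation}
The bound on $\widehat f$ can indeed be taken uniform in $t$. Otherwise there would be times $t_\ell$ with $\sup_\xi\langle\xi\rangle^{-\ell}|\widehat f(t_\ell,\xi)|>\ell$, and a convergent subsequence would contradict the continuity of $f$.

\subsection{Regularisation of $a(t)$ and $a_j(t)$}
The functions $a_\omega=a*\phi_\omega$ and $a_{j,\omega}=a_j*\phi_\omega$ are smooth. Since $\phi\geq0$ and $a_j$ has order at most $p$,
\begin{equation}\label{a}
C_a\leq a_\omega(t)\leq\tilde C_a,\qquad |a_{j,\omega}(t)|\leq C\omega^{-p-1},\qquad t\in[0,T].
\end{equation}

\subsection{Regularisation of $b_j(x)$}
The function $b_{j,\omega}=b_j*\varphi_\omega$ extends to the entire function
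\[
b_{j,\omega}(z)=(2\pi)^{-n}\int_{|\xi|\leq1/\omega}e^{iz\cdot\xi}\,\widehat b_j(\xi)\chi(\omega\xi)\,d\xi,\qquad z=x+iy\in\C^n.
\]
Let $\mathcal T_r=\{x+iy:\ |y_1|,\dots,|y_n|<r\}$. For $z\in\mathcal T_{5\omega}$ the exponential in the integral is bounded by $e^{5\sqrt n}$, so \eqref{p} gives
\begin{equation}\label{b}
|\partial^\beta b_{j,\omega}(z)|\leq C\omega^{-p-n-|\beta|},\qquad z\in\mathcal T_{5\omega},\quad j=0,\dots,n.
\end{equation}
Multiplication by $z_j$ amounts to applying $i\partial_{\xi_j}$ to $\widehat b_j(\xi)\chi(\omega\xi)$. Hence we also have
\begin{equation}\label{decay}
|b_{j,\omega}(z)|\leq C\omega^{-p-n}\langle x_j\rangle^{-1},\qquad z\in\mathcal T_{5\omega},\quad j=1,\dots,n.
\end{equation}

\subsection{Regularisation of the data}
Let $\PW_R$ be the Paley--Wiener space of all $u\in L^2(\R^n)$ with $\widehat u$ supported in $\{|\xi|\leq R\}$. It is a closed subspace of $L^2$ on which derivatives act as bounded operators. Set $g_\omega=g*\varphi_\omega$ and $f_\omega(t)=f(t)*\varphi_\omega$. Then $g_\omega\in\PW_{1/\omega}$, $f_\omega\in C([0,T];\PW_{1/\omega})$ and, by \eqref{p},
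\begin{equation}\label{data}
\|g_\omega\|_{H^m}+\|f_\omega(t)\|_{H^m}\leq C_m\omega^{-p-n-m},\qquad m\in\N_0.
\end{equation}

\medskip
After multiplication of the equation by $i$, the regularised problem reads
\begin{equation}\label{RP}
\partial_tu=ia_\omega(t)\triangle u+B(t)u+if_\omega,\qquad u(0)=g_\omega,
\end{equation}
where
\[
B(t)=-\sum_{j=1}^na_{j,\omega}(t)b_{j,\omega}\partial_j-ia_{0,\omega}(t)b_{0,\omega}.
\]
Fourier supports add under multiplication, so $B(t)$ is bounded from $\PW_R$ to $\PW_{R+1/\omega}$, with continuous dependence on $t$.

\section{Band-limited functions on a bent tube}\label{tube}

We identify $u\in\PW_R$ with its entire extension, on which $\partial_j$ acts as $\partial/\partial z_j$, and $\triangle=\sum_j\partial_j^2$. By Plancherel's formula,
\begin{equation}\label{Pl}
\int_{\R^n}|u(x+iy)|^2dx=(2\pi)^{-n}\int e^{-2y\cdot\xi}|\widehat u(\xi)|^2d\xi,\qquad y\in\R^n.
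\end{equation}
Consider the bent tube
\[
\Omega=\{x+iy\in\C^n:\ |y_j-\omega\arctan x_j|<3\omega,\ j=1,\dots,n\},
\]
and observe that $\mathcal T_\omega\subset\Omega\subset\mathcal T_{5\omega}$. We denote by $(\cdot,\cdot)_\Omega$ and $\|\cdot\|_\Omega$ the scalar product and the norm of $L^2(\Omega,dx\,dy)$.

\begin{Lemma}\label{norms}
For $u\in\PW_R$ and $m\in\N_0$ we have, with constants independent of $R$,
\[
\|u\|_\Omega\leq Ce^{5\sqrt n\,\omega R}\|u\|_{L^2(\R^n)},\qquad
\|u\|_{H^m(\R^n)}\leq C_m\omega^{-m-n/2}\|u\|_\Omega .
\]
\end{Lemma}

\begin{proof}
For the first bound, integrate \eqref{Pl} over $y\in(-5\omega,5\omega)^n$. For the second, integrate it over $y\in(-\omega,\omega)^n$ and use
\[
\int_{(-\omega,\omega)^n}e^{-2y\cdot\xi}dy=(2\omega)^n\prod_{j=1}^n\frac{\sinh(2\omega\xi_j)}{2\omega\xi_j}
\geq c_m\omega^n\langle\omega\xi\rangle^{2m}\geq c_m\omega^{n+2m}\langle\xi\rangle^{2m}.\qedhere
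\]
\end{proof}

The slope of $\Omega$ in the $j$-th variable is $h_j=\omega\langle x_j\rangle^{-2}$. It satisfies
\begin{equation}\label{h}
|h_j'|\leq h_j\leq1 .
\end{equation}
The next lemma says that on $\Omega$ the free equation dissipates the quantity
\[
Q(u)=\|u\|_\Omega^2+\sum_{j=1}^n\int_\Omega h_j|\partial_ju|^2\,dx\,dy .
\]

\begin{Lemma}\label{key}
For every $R>0$ and $u\in\PW_R$,
\[
2\Re(i\triangle u,u)_\Omega\leq-Q(u)+(n+1)\|u\|_\Omega^2 .
\]
\end{Lemma}

\begin{proof}
Parametrise $\Omega$ by $z_j=x_j+i(s_j+\omega\arctan x_j)$, with $x\in\R^n$ and $s\in(-3\omega,3\omega)^n$, so that $dx\,dy=dx\,ds$. Let $X_j$ be the derivative with respect to $x_j$ in the coordinates $(x,s)$. For any entire $w$,
\[
X_jw=(1+ih_j)\partial_jw,\qquad X_j\overline w=(1-ih_j)\overline{\partial_jw}.
\]
Integrating by parts in $x_j$, we get
\[
\int_\Omega\partial_j^2u\;\overline u=\int_\Omega X_j(\partial_ju)\,\frac{\overline u}{1+ih_j}
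=-\int_\Omega\frac{1-ih_j}{1+ih_j}\,|\partial_ju|^2+\int_\Omega\frac{ih_j'}{(1+ih_j)^2}\,\partial_ju\;\overline u .
\]
There is no contribution from infinity, because $u$, $\partial_ju$ and $\partial_j^2u$ belong to $L^2(\Omega)$ by Lemma \ref{norms}. Now multiply by $2i$ and take real parts. Since
\[
\Re\Big(-2i\,\frac{1-ih_j}{1+ih_j}\Big)=-\frac{4h_j}{1+h_j^2}\leq-2h_j,
\]
we obtain from \eqref{h}
\[
2\Re(i\partial_j^2u,u)_\Omega\leq\int_\Omega\big(-2h_j|\partial_ju|^2+2h_j|\partial_ju||u|\big)
\leq\int_\Omega\big(-h_j|\partial_ju|^2+|u|^2\big).
\]
It remains to sum over $j$.
\end{proof}

\section{Solving the regularised problem}\label{solve}

Let $N=2p+n+1$. By \eqref{a}, \eqref{b} and \eqref{decay}, on $\Omega$ we have
\[
|a_{0,\omega}b_{0,\omega}|^2\leq C\omega^{-2N},\qquad
|a_{j,\omega}b_{j,\omega}|^2\leq C\omega^{-2N-1}h_j,\quad j=1,\dots,n.
\]
Thus $Q$ dominates the lower order terms: for all $R>0$ and $u\in\PW_R$,
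\begin{equation}\label{B}
\|B(t)u\|_\Omega^2\leq KQ(u),\qquad K=C\omega^{-2N-1}\geq1 .
\end{equation}
We put
\[
\delta=\frac{C_a}{2K},\qquad \lambda=(n+1)\tilde C_a+\frac1\delta .
\]

\subsection{Energy estimate for the free equation}
Given $F\in C([0,T];\PW_R)$ and an initial value in $\PW_R$, the equation
\begin{equation}\label{free}
\partial_tv=ia_\omega(t)\triangle v+F
\end{equation}
is a linear ordinary differential equation in the Banach space $\PW_R$. It therefore has a unique solution $v\in C^1([0,T];\PW_R)$, which is also $C^1$ with values in $L^2(\Omega)$ by Lemma \ref{norms}. From Lemma \ref{key}, \eqref{a} and \eqref{B} we get
\begin{align*}
\frac{d}{dt}\|v\|_\Omega^2&\leq-C_aQ(v)+(n+1)\tilde C_a\|v\|_\Omega^2+2\|F\|_\Omega\|v\|_\Omega\\
&\leq-2\delta\|Bv\|_\Omega^2+\lambda\|v\|_\Omega^2+\delta\|F\|_\Omega^2 .
\end{align*}
Multiplying by $e^{-\lambda t}$ and integrating, we find for $t\in[0,T]$
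\begin{equation}\label{energy}
e^{-\lambda t}\|v(t)\|_\Omega^2+2\delta\int_0^te^{-\lambda\tau}\|Bv\|_\Omega^2\,d\tau
\leq\|v(0)\|_\Omega^2+\delta\int_0^Te^{-\lambda\tau}\|F\|_\Omega^2\,d\tau .
\end{equation}
No constant in this estimate depends on $R$.

\subsection{The iteration}
Let $v_0$ solve \eqref{free} with $F=if_\omega$ and $v_0(0)=g_\omega$. For $k\geq0$, let $v_{k+1}$ solve \eqref{free} with $F=Bv_k$ and $v_{k+1}(0)=0$. By induction $v_k\in C^1([0,T];\PW_{(k+1)/\omega})$, so \eqref{energy} applies to each $v_k$. Call $M_k$ the corresponding right-hand side. Taking $t=T$ in \eqref{energy}, we see that
\[
M_{k+1}=\delta\int_0^Te^{-\lambda\tau}\|Bv_k\|_\Omega^2\,d\tau\leq\frac12M_k .
\]
Moreover $M_0\leq C\omega^{-2N}$, by \eqref{data}, the first bound of Lemma \ref{norms} with $R=1/\omega$, and $\delta\leq C_a/2$. The second bound of Lemma \ref{norms} and \eqref{energy} now give
\begin{equation}\label{vk}
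\|v_k(t)\|_{H^m}\leq C_m\omega^{-m-n/2}\big(e^{\lambda T}M_k\big)^{1/2}\leq C_m\,\omega^{-m-n/2-N}e^{\lambda T/2}\,2^{-k/2},
\end{equation}
with $C_m$ independent of $k$. Hence $u=\sum_{k\geq0}v_k$ converges in $C([0,T];H^m)$ for every $m$. So does $\sum_k\partial_tv_k$, by \eqref{free}, because $\triangle$ and $B(t)$ are bounded from $H^{m+2}$ to $H^m$ uniformly in $t$. Adding up the equations for the $v_k$ shows that $u$ solves \eqref{RP}.

Finally $\lambda\leq C\omega^{-2N-1}$, so that $\omega^{-m-n/2-N}e^{\lambda T/2}\leq C_m\exp(\omega^{-2N-2})$ for all $\omega\in(0,1]$. Summing \eqref{vk} over $k$, we arrive at the following result.

\begin{Th}\label{regth}
Let $L=2N+2$. For each $\omega\in(0,1]$ the problem \eqref{RP} has a solution $u^{\omega}\in C^1([0,T];H^\infty)$ such that
\[
\|u^{\omega}(t)\|_{H^m}\leq C_m\exp(\omega^{-L}),\qquad t\in[0,T],\ m\in\N_0,
\]
where $C_m$ does not depend on $\omega$.
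\end{Th}

\section{Proof of Theorem \ref{mainth}}\label{conclusion}

Set
\[
\omega(\varepsilon)=\big(1+\log(1/\varepsilon)\big)^{-1/L},\qquad\varepsilon\in(0,1].
\]
This is a positive scale, since it tends to $0$ with $\varepsilon$ and $\varepsilon^{1/L}\leq\omega(\varepsilon)\leq1$. Take $\omega=\omega(\varepsilon)$ in Section \ref{reg}. The resulting regularisations of the coefficients are $\mathcal B^\infty$-moderate by \eqref{a} and \eqref{b}, and those of the data are $H^\infty$-moderate by \eqref{data}. By Theorem \ref{regth}, the function $u_\varepsilon=u^{\omega(\varepsilon)}$ solves the regularised problem and satisfies
\[
\|u_\varepsilon(t)\|_{H^m}\leq C_m\exp\big(1+\log(1/\varepsilon)\big)=eC_m\,\varepsilon^{-1}
\]
for all $t\in[0,T]$, $\varepsilon\in(0,1]$ and $m\in\N_0$. Therefore $(u_\varepsilon)_\varepsilon$ is $H^\infty$-moderate, and it is a very weak solution of $H^\infty$ type. \qed

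\section{Uniqueness for the regularised problem and removal of the decay assumptions}\label{compl}

The two results of this section play no role in the proof above.

\subsection{Uniqueness}
Holmgren's duality argument shows that our regularisation determines the net $(u_\varepsilon)_\varepsilon$. Let $u\in C([0,T];H^\infty)$ solve \eqref{RP} with zero data; by the equation, $u$ is $C^1$ in $t$. Fix $t_0\in(0,T]$, $R>0$ and $\psi\in\PW_R$. By \eqref{b} and \eqref{decay}, the transposed operator
\[
B^{\top}(t)w=\sum_{j=1}^na_{j,\omega}(t)\partial_j(b_{j,\omega}w)-ia_{0,\omega}(t)b_{0,\omega}w
\]
satisfies \eqref{B} with another constant $K$. The iteration of Section \ref{solve} therefore yields a solution $w\in C^1([0,t_0];H^\infty)$ of
\[
\partial_\tau w=ia_\omega(t_0-\tau)\triangle w+B^{\top}(t_0-\tau)w,\qquad w(0)=\psi .
\]
The function $t\mapsto\int_{\R^n}u(t)\,w(t_0-t)\,dx$ has zero derivative and vanishes at $t=0$. Hence $\int u(t_0)\psi\,dx=0$. As $\bigcup_R\PW_R$ is dense in $L^2$, it follows that $u(t_0)=0$, and we have proved the following.

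\begin{Prop}
The function $u^\omega$ is the only solution of \eqref{RP} in $C([0,T];H^\infty)$.
\end{Prop}

\subsection{Coefficients and data in $H^{-\infty}$}
So far we have used only \eqref{p}, which already holds if $b_1,\dots,b_n\in H^{-\infty,1}(\R^n)$. By adapting the shape of $\Omega$ to the coefficients one can reach the whole of $H^{-\infty}(\R^n)=\bigcup_sH^s(\R^n)$.

\begin{Th}\label{nodecay}
Assume \textup{(i)} and \textup{(ii)} of Theorem \ref{mainth}. If $b_0,\dots,b_n,g\in H^{s}(\R^n)$ and $f\in C([0,T];H^s(\R^n))$ for some $s\in\R$, then \eqref{CP}, \eqref{S} has a very weak solution of $H^\infty$ type.
\end{Th}

\begin{proof}
Take an integer $p\geq\max(0,-s)$, not smaller than the orders of the $a_j$, and write $\widehat b_j=\langle\xi\rangle^p\widehat w_j$ with $w_j\in L^2$. The bounds \eqref{a}, \eqref{b} and \eqref{data} remain valid, the second by the Cauchy--Schwarz inequality. Only \eqref{decay} needs a substitute. For $j=1,\dots,n$ and $r\in\R$ put
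\[
\theta_j(r)=\frac1{1+\|w_j\|_{L^2}^2}\int_{\R^n}\arctan(r-x_j')\,|w_j(x')|^2\,dx' .
\]
These functions inherit from the arctangent the bounds $|\theta_j|\leq\pi/2$ and $|\theta_j''|\leq\theta_j'\leq1$. We have $b_{j,\omega}(x+iy)=(w_j*\psi_y)(x)$, where $\widehat\psi_y(\xi)=e^{-y\cdot\xi}\langle\xi\rangle^p\chi(\omega\xi)$. For $y\in(-5\omega,5\omega)^n$, Plancherel's formula gives $\|\langle x_j\rangle\psi_y\|_{L^2}\leq C\omega^{-p-n}$. By the Cauchy--Schwarz inequality, on $\mathcal T_{5\omega}$,
\[
|b_{j,\omega}(x+iy)|^2\leq C\omega^{-2p-2n}\int_{\R^n}\frac{|w_j(x')|^2}{\langle x_j-x_j'\rangle^2}\,dx'\leq C\omega^{-2p-2n}\,\theta_j'(x_j).
\]
Now define $\Omega$ with $\theta_j(x_j)$ in place of $\arctan x_j$, so that $h_j=\omega\theta_j'(x_j)$. The inclusions $\mathcal T_\omega\subset\Omega\subset\mathcal T_{5\omega}$ and the estimates \eqref{h} and \eqref{B} still hold. The rest of the proof of Theorem \ref{mainth} is unchanged.
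\end{proof}

\begin{Rem}
Under the hypotheses of Theorem \ref{nodecay} the regularised operator need not be well posed in $H^\infty$. Take $n=1$, $a=1$, $a_0=0$, $a_1=1$ near $[0,T]$, and $b_1=i\langle x\rangle^{-2/3}\in L^2(\R)$. Then $b_{1,\omega}=b_1+O(\langle x\rangle^{-5/3})$, and for small $\omega$ the necessary condition of \cite{I} fails. Tempered coefficients without decay are also treated in \cite{AACG2}, but there decay is restored by including a cut-off in $x$ in the regularisation. Theorem \ref{nodecay} uses convolution alone.
\end{Rem}

\end{document}
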